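\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label=(\roman*)}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\rH}{\operatorname{H}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\QH}{\operatorname{QH}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CO}{\mathcal{CO}^0}
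\newcommand{\OC}{\mathcal{OC}^0}
\newcommand{\isol}{\mathrm{isol}}
\newcommand{\ttop}{\theta_{\mathrm{top}}}
\newcommand{\tint}{{\textstyle\int}}
\renewcommand{\phi}{\varphi}

\title{Jacobian factors of quantum cohomology from a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Smith proved that a monotone Lagrangian torus $L \subset X$ determines a direct factor of $\QH^*(X)$, which the closed--open map identifies with the Jacobian ring of the superpotential localised at its isolated critical points. We give a short proof, over any field, that avoids $A_\infty$-structures and Hochschild invariants. It evaluates one supertrace, on the Floer complex of $L$ with two independent local systems, in two ways. The Cardy relation shows that it is the image of the diagonal class of $X$, and a Koszul complex shows that it is a non-degenerate tensor.
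\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Fix a field $\kk$, a closed symplectic manifold $(X^{2n},\omega)$, and a Lagrangian torus $L$ in $X$ which is monotone, so that $\omega = \tau\mu$ on $\pi_2(X,L)$ for some $\tau>0$. An identification $L \cong \RR^n/\ZZ^n$ gives $L$ an orientation and a spin structure, and provides coordinates on
\[
S = \kk[\rH_1(L;\ZZ)] = \kk[z_1^{\pm1},\dots,z_n^{\pm1}].
\]
The superpotential $W \in S$ is the count of Maslov index $2$ discs through a generic point of $L$, in which a disc $u$ has weight $z^{[\partial u]}$. We write
\[
f_i = z_i \frac{\partial W}{\partial z_i} \qquad\text{and}\qquad \Jac W = S/(f_1,\dots,f_n).
\]
Let $S_\isol$ be the localisation of $S$ at the isolated critical points of $W$ (see Section~\ref{sscIsolated}), and put
\[
J = \Jac_\isol W = S_\isol/(f_1,\dots,f_n).
\]
Floer theory over $S_\isol$, with curves again weighted by their boundary monomials, produces an algebra $\HF^*_\isol(\bL,\bL)$ and the length-zero closed--open map
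\[
\CO_{\bL,\isol} : \QH^*(X) \to \HF^*_\isol(\bL,\bL),
\]
a homomorphism of $\ZZ/2$-graded unital $\kk$-algebras. Our purpose is to give a direct proof of the main theorem of \cite{Smith}.

\begin{mainthm}[Smith]
\label{thmA}
\leavevmode
\begin{enumerate}
\item The unit generates $\HF^*_\isol(\bL,\bL)$ over $S_\isol$, and identifies it with $J$, in even degree.
\item The homomorphism $\phi = \CO_{\bL,\isol} : \QH^*(X) \to J$ is surjective. If $K$ is its kernel and $K^\perp$ is the orthogonal of $K$ for the Poincar\'e pairing, then
\[
\QH^*(X) = K \times K^\perp
\]
as $\ZZ/2$-graded unital $\kk$-algebras, and $\phi$ restricts to an isomorphism $K^\perp \to J$.
\end{enumerate}
\end{mainthm}

The difficulty lies in (ii). Choose bases $\alpha_t$ and $\alpha^t$ of $\QH^{\mathrm{even}}(X)$ that are dual under the Poincar\'e pairing, and form the image of the diagonal class,
\begin{equation}
\label{eqBeta}
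\beta = \sum_t \phi(\alpha_t) \otimes \phi(\alpha^t) \in J \otimes J.
\end{equation}
Tensor products are over $\kk$ unless indicated. By linear algebra, (ii) follows once we know that $\beta$ is \emph{non-degenerate}, meaning that $\xi \mapsto (\xi\otimes\id)\beta$ is an isomorphism $J^\vee \to J$.

To show this we consider the Floer differential $d$ between two copies of $L$, carrying variable local systems $z$ and $w$. The operators
\[
A_i = z_i \frac{\partial d}{\partial z_i} \qquad\text{and}\qquad B_i = -w_i\frac{\partial d}{\partial w_i}
\]
act as left and right multiplication by degree-one classes. From the Cardy relation we obtain
\begin{equation}
\label{eqTrace}
\str\big(A_1\cdots A_n\,(A_n-B_n)\cdots(A_1-B_1)\big) = \pm\beta \quad\text{in } J\otimes J.
\end{equation}
Each $A_i - B_i$ lowers degree, so only one matrix entry contributes to the left-hand side. A short induction in a Koszul complex shows that this entry is non-degenerate.

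\subsection{Earlier work}

The proof in \cite{Smith} treats one critical point at a time. It identifies the Floer $A_\infty$-algebra there with the endomorphism algebra of a matrix factorisation \cite{CHL,SmithSuper}, which is homologically smooth by \cite{Dyckerhoff}. Shklyarov's non-degeneracy theorem \cite{Shklyarov} and the Cardy relation on Hochschild homology then split off a factor of $\QH^*(X)$, in the manner of Ganatra \cite{Ganatra} and Sanda \cite{Sanda}. The factors for different points are shown to be orthogonal, and the comparison theorems of \cite{SmithHH} relate them to $\phi$. That route also describes summands of the Fukaya category, which we do not discuss.

We keep the idea that a non-degenerate pairing forces a splitting, and our proof of (i) uses the same Koszul complex as Smith's. Of the machinery just listed we need only the length-zero case of the Cardy relation, and all critical points are handled together.

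The closest precedents for \eqref{eqTrace} are the following. Fukaya--Oh--Ohta--Ono \cite{FOOO} use annuli to compute the Poincar\'e pairing of a toric manifold at non-degenerate critical points. Cho--Lee--Shin \cite{CLS} let the Lagrangian brane on one boundary of the annulus vary, and convert supertraces of derivatives of $d$ into Floer products. On the algebraic side, Polishchuk--Vaintrob \cite{PV} compute the Chern character of the diagonal matrix factorisation as a Bezoutian determinant, and the non-degeneracy of such determinants is classical \cite{Wiebe,SchejaStorch}. The results of these papers are not needed for our proof of Theorem~\ref{thmA}. The new steps are to vary both local systems, so that the trace sees the whole of $J \otimes J$, and to evaluate it using the differences $A_i-B_i$.

\subsection{Isolated critical points}
\label{sscIsolated}

An \emph{isolated critical point} is an isolated point of $\Spec\Jac W$, and there are finitely many of them. The ring $S_\isol$ is obtained from $S$ by inverting the elements that vanish at none of these points. In \cite{Smith} only $\kk$-rational points are included, but our argument applies to any chosen set of isolated critical points. If the set is empty then $S_\isol = 0$ and the theorem is trivial, so we assume that it is not.

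\begin{lemma}
\label{lemAlgebra}
The algebra $J$ is a finite-dimensional quotient of $S$, and every proper ideal of $J$ has non-zero annihilator. The sequence $f_1,\dots,f_n$ is regular in $S_\isol$.
\end{lemma}

\begin{proof}
The chosen points are open and closed in $\Spec \Jac W$, so $J$ is a direct factor of $\Jac W$ and is a finite product of finite-dimensional local algebras. A proper ideal has proper image in one of these, and is killed by the socle of that factor. At each maximal ideal of $S_\isol$ the $f_i$ form a system of parameters in a regular local ring, hence a regular sequence \cite[Theorems 17.4 and 17.8]{Matsumura}. Being a non-zero-divisor is a local condition.
\end{proof}

The next observation is the reason why no hypothesis on $\pi_1(X)$ is required.

\begin{lemma}
\label{lemAnnuli}
Every annulus $u$ in $X$ with boundary on $L$ satisfies $\omega(u) = \tau\mu(u)$.
\end{lemma}

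\begin{proof}
The exponents occurring in $W$ span a finite-index subgroup of $\rH_1(L;\ZZ) = \pi_1(L)$. Otherwise $W$ would be independent of $z_n$ in suitable coordinates, and no critical point would be isolated. These exponents bound discs, so $\pi_1(L)$ has finite image in $\pi_1(X)$. Some finite cover of $u$ can therefore be capped off by two discs to form a sphere. The claim follows because $\omega - \tau\mu$ is additive and vanishes on discs and spheres.
\end{proof}

\subsection{Structure of the paper}

Section~\ref{secFloer} states the standard Floer theory that we need, and explains why it remains valid when the differential does not square to zero. Section~\ref{secProof} proves Theorem~\ref{thmA}, and Section~\ref{secExample} checks the trace formula in an example.

\section{Floer theory with two local systems}
\label{secFloer}

\subsection{The Floer complex}

Let $R$ be a commutative $\kk$-algebra. A \emph{local system} over $R$ is a tuple $a \in (R^\times)^n$, or equivalently a homomorphism $S \to R$, which we write as $g \mapsto g(a)$.

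We use the Hamiltonian model of Floer theory \cite[Section 8]{SeidelBook}, \cite[Section 2]{Sheridan}; for its equivalence with the pearl model see \cite{BiranCornea,Zapolsky}. As Hamiltonian we take a small multiple of a function which, on a Weinstein neighbourhood of $L$, is pulled back from the Morse function $\sum_i \cos 2\pi x_i$ on $L$. Its chords are the constant paths at the $2^n$ critical points. We identify them with the monomials in the exterior algebra $\Lambda = \Lambda(\theta_1,\dots,\theta_n)$, so that degree corresponds to Morse index. Write $e$ for the monomial of degree $0$ and $\ttop = \theta_1\wedge\dots\wedge\theta_n$.

Join each critical point to a base point by a path in $L$. Every boundary arc of a curve, with its boundary orientation, then defines a class $\gamma \in \rH_1(L;\ZZ)$. If the arc is labelled by the local system $a$, it contributes a factor $a^\gamma$ to the weight of the curve. The same moduli spaces are used for all labels, so the matrix entries of every operation are fixed Laurent polynomials in the labels.

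Counting strips whose sides are labelled $a$ and $b$ defines an odd endomorphism $d = d_{a,b}$ of
\[
C(a,b) = R \otimes \Lambda.
\]
For the tautological local system $z$ over $S_\isol$, the cohomology of $C(z,z)$ is $\HF^*_\isol(\bL,\bL)$.

\begin{proposition}[\cite{Floer,OhAddendum,OhSS}]
\label{propComplex}
For suitable base paths and orientations of the generators, the following hold.
\begin{enumerate}
\item $d^2 = W(a)-W(b)$.
\item $d = \delta + d_{-1} + d_{-3} + \cdots$, where $d_m$ has degree $m$ and
\[
\delta = \sum_i (a_i/b_i - 1)\,\theta_i\wedge{}.
\]
\item The unit in $C(a,a)$ is $e$, and the counit $\int : C(a,a) \to R$ is, up to sign, the coefficient of $\ttop$. (These count discs with a single output and a single input respectively.)
\end{enumerate}
\end{proposition}

We recall the reasons; see also \cite{CHL} and \cite[Section 5]{SmithSuper}. Part (i) is Oh's formula, whose two terms come from index $2$ discs bubbling off the two sides of a constant strip. Conventions affect only the overall sign of $W$, which is irrelevant to us.

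For small perturbations, monotonicity forces all curves to have $\mu \geq 0$, and those with $\mu = 0$ stay near $L$ and compute Morse theory. A rigid strip changes degree by $1-\mu$, so the leading term of $d$ is a Morse differential. The two sides of a thin strip traverse a flow line in opposite directions, so this differential is twisted by $a/b$. For our Morse function it is a tensor product of $n$ complexes for the circle, which gives (ii). Finally, rigidity forces the output of the unit to have degree $-\mu$ and the input of the counit to have degree $n+\mu$. Thus only $\mu=0$ contributes, which gives (iii).

\subsection{Products and string maps}
\label{sscProducts}

Triangles define products $C(a,b)\otimes_R C(b,c) \to C(a,c)$. Discs with one boundary puncture and one interior marked point define
\[
\CO_a : \QH^*(X) \to \rH^*(C(a,a)) \qquad\text{and}\qquad \OC_a : \rH^*(C(a,a)) \to \QH^{*+n}(X)\otimes R.
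\]
We write $\langle -,-\rangle$ for the Poincar\'e pairing, extended $R$-bilinearly. Brackets $[-,-]$ are graded commutators, and a map is \emph{nullhomotopic} if it has the form $[d,h]$.

\begin{proposition}[{\cite[Section 8]{SeidelBook}, \cite[Section 2]{Sheridan}}]
\label{propProducts}
\leavevmode
\begin{enumerate}
\item $d(x\cdot y) = dx\cdot y + (-1)^{|x|}x\cdot dy$.
\item The product is associative up to homotopy, and multiplication by $e$ on either side of $C(a,b)$ is homotopic to the identity.
\item $\langle \OC_a(x),\alpha\rangle = \pm\int x\cdot\CO_a(\alpha)$, where the sign depends only on $n$ and the parities of $x$ and $\alpha$.
\end{enumerate}
\end{proposition}

These identities are usually stated over a field, for labels on which $W$ takes a common value. Neither restriction is used in their proofs, which count ends of one-dimensional moduli spaces. Our weights are locally constant on these spaces and multiplicative under gluing, so a term involving $W$ could only arise from a bubble. The spaces consist either of index $1$ solutions on a fixed domain or of index $0$ solutions in a one-parameter family of domains, with regular domain-dependent perturbation data. A disc or sphere bubble carries index at least $2$, so it would leave a principal component of negative expected dimension. Hence there is no bubbling.

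Since $d^2$ is a scalar, $[d,-]$ is a differential on
\[
E(a,b) = \End_R C(a,b),
\]
even if $W(a) \neq W(b)$. The supertrace vanishes on graded commutators, so it descends to a map $\str : \rH^*(E(a,b)) \to R$. For $x \in C(a,a)$ and $y\in C(b,b)$ define elements of $E(a,b)$ by
\[
\ell(x)m = x\cdot m \qquad\text{and}\qquad r(y)m = (-1)^{|y||m|}m\cdot y.
\]
By Proposition~\ref{propProducts}, $\ell$ and $r$ are chain maps, and on cohomology they satisfy
\begin{equation}
\label{eqBimodule}
\begin{gathered}
\ell(e) = r(e) = \id, \qquad \ell(x)\ell(x') = \ell(x\cdot x'),\\
r(y)r(y') = \pm r(y'\cdot y), \qquad \ell(x)r(y) = \pm r(y)\ell(x).
\end{gathered}
\end{equation}

\subsection{The Cardy relation}

The last geometric input is the length-zero Cardy relation; see \cite[Section 6]{Abouzaid} and \cite[Section 4c]{SeidelDilations}, and \cite[Section 2]{Sheridan} for the monotone setting. We go through the argument, since we need to allow $W(a)\neq W(b)$.

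\begin{proposition}
\label{propCardy}
For homogeneous cocycles $x\in C(a,a)$ and $y \in C(b,b)$ we have
\[
\str\big(\ell(x)r(y)\big) = \pm\langle \OC_a(x),\OC_b(y)\rangle,
\]
where the sign depends only on $n$ and the parities of $x$ and $y$.
\end{proposition}

\begin{proof}
For $\rho\in(1,\infty)$ take the annulus $\{1\leq|\zeta|\leq\rho\}$, with boundary circles labelled $a$ and $b$ and with input punctures at $1$ and $-\rho$. As $\rho\to\infty$ it splits along its core circle into two discs. As $\rho\to1$ it splits along two arcs into two triangles. Choose regular perturbation data compatible with these degenerations, and consider the one-dimensional part of the parametrised moduli space. Lemma~\ref{lemAnnuli} bounds the energy on it, and the index count in Section~\ref{sscProducts} excludes bubbles. With inputs $x$ and $y$, its ends are therefore of three types.
\begin{enumerate}
\item At $\rho=\infty$ we have two discs joined at their interior marked points. These contribute $\langle \OC_a(x),\OC_b(y)\rangle$.
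\item At $\rho=1$ we have two rigid triangles, one contributing to $\ell(x)$ and one to $r(y)$, with the output of each serving as an input of the other. These contribute the diagonal entries of $\ell(x)r(y)$.
\item At other values of $\rho$ a strip can break off at a puncture. These terms are linear in $dx$ or $dy$, so they vanish.
\end{enumerate}
The orientations of the ends are computed from determinant lines, in which the labels play no part. They are therefore those of the usual relation \cite[Appendix C]{Abouzaid}, \cite{SeidelDilations}: up to an overall sign, the diagonal entry at a generator $m$ is counted with sign $(-1)^{|m|}$. The signed, weighted count of all ends is zero, which proves the formula.
\end{proof}

\section{Proof of the main result}
\label{secProof}

The rest of the argument is algebra.

\subsection{Differentiating the differential}

Work first over $S\otimes S$, with tautological local systems $z$ and $w$ coming from the two factors. Define odd endomorphisms of $C(z,w)$ by
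\[
A_i = z_i\frac{\partial d}{\partial z_i} \qquad\text{and}\qquad B_i = -w_i\frac{\partial d}{\partial w_i}.
\]
We use the same letters for their specialisations to any $C(a,b)$. Differentiating Proposition~\ref{propComplex}(i) and (ii) gives
\begin{gather}
[d,A_i] = f_i(z), \qquad [d,B_i] = f_i(w), \label{eqHomotopy}\\
A_i \equiv B_i \equiv (z_i/w_i)\,\theta_i\wedge{} \quad\text{modulo operators of negative degree.} \label{eqLeading}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thmA}(i)]
On $C(z,z)$ over $S_\isol$ we have $\delta = 0$, so the degree $0$ part of \eqref{eqHomotopy} reads
\[
d_{-1}(\theta_i\wedge m) = f_i\, m - \theta_i\wedge d_{-1}m.
\]
Together with $d_{-1}e=0$, this says that $d_{-1}$ is the Koszul differential of $f_1,\dots,f_n$. By Lemma~\ref{lemAlgebra} its cohomology is $J e$, concentrated in degree $0$. The spectral sequence of the degree filtration therefore collapses, and $\HF^*_\isol(\bL,\bL) = Je$.
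\end{proof}

Call a local system $a$ \emph{critical} if $f_i(a)=0$ for all $i$. The next lemma is a form of the divisor axiom.

\begin{lemma}
\label{lemDivisor}
Let $a$ and $b$ be critical.
\begin{enumerate}
\item The $\theta_i$ are cocycles in $C(a,a)$ and $C(b,b)$, the $A_i$ and $B_i$ are cocycles in $E(a,b)$, and in $\rH^*(E(a,b))$ we have $A_i = \ell(\theta_i)$ and $B_i = r(\theta_i)$.
\item In $\rH^*(C(a,a))$, a Floer product of fewer than $n$ of the $\theta_i$ has integral $0$. The Floer product of $\theta_1,\dots,\theta_n$, in any order, has integral $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operators are closed by \eqref{eqHomotopy}. For degree reasons $de = \delta e$, so in $C(a,a)$ we have $de=0$ and $A_ie=\theta_i$. Hence $\theta_i$ is closed.

Now regard $a$, $b$ and a third local system $a'$ as independent variables. Let $U : C(a,b)\to C(a',b)$ be left multiplication by $e\in C(a',a)$. The Leibniz rule gives
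\[
d_{a',b}\,Um - U d_{a,b}\,m = \sum_j (a_j'/a_j-1)\,\theta_j\cdot m.
\]
Apply $a_i'\,\partial/\partial a_i'$ and set $a'=a$. If $U'$ denotes the derivative of $U$, the result is
\[
A_i\,\ell(e) + [d,U'] = \ell(\theta_i).
\]
Specialising to the given local systems, and using $\ell(e) = \id$ on cohomology, we get $A_i = \ell(\theta_i)$. Similarly, right multiplication $V : C(a,b)\to C(a,b')$ by $e\in C(b,b')$ satisfies
\[
d_{a,b'}Vm - Vd_{a,b}\,m = (-1)^{|m|}\sum_j (b_j/b_j'-1)\,m\cdot\theta_j.
\]
Applying $-b_i'\,\partial/\partial b_i'$ at $b'=b$ gives $B_i\,r(e)+[d,V'] = r(\theta_i)$.

(ii) By (i) with $b=a$, the Floer product $\theta_{i_1}\cdots\theta_{i_k}$ is represented by $A_{i_1}\cdots A_{i_k}e$. By \eqref{eqLeading} this equals $\theta_{i_1}\wedge\dots\wedge\theta_{i_k}$ plus terms of lower degree. Now use Proposition~\ref{propComplex}(iii).
\end{proof}

\subsection{A non-degenerate tensor}

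Put $N_j = A_j-B_j$. By \eqref{eqLeading} this operator has only components of negative degree. Let $\nu_j$ be its component of degree $-1$. The degree $0$ part of \eqref{eqHomotopy} gives
\begin{equation}
\label{eqNu}
[\delta,\nu_j] = f_j(z)-f_j(w).
\end{equation}
Since $\Lambda$ lives in degrees $0$ to $n$, the product $N_n\cdots N_1$ equals $\nu_n\cdots\nu_1$ and kills every monomial except $\ttop$. Define $\Delta$ by
\[
N_n\cdots N_1\,\ttop = \Delta\, e,
\]
and regard it from now on as an element of $J\otimes J$.

\begin{proposition}
\label{propDelta}
We have $(s\otimes1)\Delta = (1\otimes s)\Delta$ for all $s\in J$, and $\Delta$ is non-degenerate.
\end{proposition}

\begin{proof}
For $0\leq j\leq n$ let
\[
R_j = \big(S_\isol/(f_1,\dots,f_j)\big)\otimes J,
\]
so that $R_n = J\otimes J$. By Lemma~\ref{lemAlgebra}, $f_j(z)$ is a non-zero-divisor in $R_{j-1}$, and the quotient by it is $R_j$. All $f_i(w)$ vanish in these rings. Fix a non-zero $s\in J$ and set
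\[
v_j = (1\otimes s)\,\nu_j\cdots\nu_1\ttop.
\]
We claim that \emph{$v_j$ is closed but not exact in the complex $(R_j\otimes\Lambda,\delta)$.}

The element $v_0$ is closed because it has top degree. It is not exact because the multiplication map $R_0\to J$, which sets $z=w$, kills $\delta$ but not $v_0$. Suppose that the claim holds for $j-1$. Then \eqref{eqNu} gives
\[
\delta v_j = f_j(z)\,v_{j-1} \quad\text{over } R_{j-1},
\]
so $v_j$ is closed over $R_j$. If it were exact over $R_j$, we could write $v_j = \delta u+f_j(z)u'$ over $R_{j-1}$. Applying $\delta$ and cancelling $f_j(z)$ would give $v_{j-1}=\delta u'$, a contradiction. This proves the claim.

Now $v_n = (1\otimes s)\Delta\,e$. That it is closed for $s=1$ means that $(z_i-w_i)\Delta=0$ for all $i$, which proves the first assertion. It follows that the image $I$ of the map $J^\vee\to J$, $\xi\mapsto(\xi\otimes\id)\Delta$, is an ideal. If $sI=0$ then $(1\otimes s)\Delta=0$, and the claim forces $s=0$. So $I=J$ by Lemma~\ref{lemAlgebra}, and the map is an isomorphism by counting dimensions.
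\end{proof}

\subsection{Computing the trace}

Recall the tensor $\beta$ from \eqref{eqBeta}.

\begin{proposition}
\label{propTrace}
We have $\beta=\pm\Delta$. In particular, $\beta$ is non-degenerate.
\end{proposition}

\begin{proof}
Work over $J\otimes J$, where both $z$ and $w$ are critical, and consider the cocycle
\[
T = A_1\cdots A_n\,N_n\cdots N_1 \in E(z,w).
\]
It kills every monomial except $\ttop$, which it sends to $\Delta\,A_1\cdots A_ne$. By \eqref{eqLeading} and Proposition~\ref{propDelta},
\[
\str T = (-1)^n\,\Delta\prod_i (z_i/w_i) = (-1)^n\Delta.
\]

We now compute $\str T$ from the Cardy relation. By Theorem~\ref{thmA}(i) and change of coefficients, $\CO_z(\alpha) = (\phi(\alpha)\otimes1)\,e$, and $\phi$ vanishes on odd classes. Proposition~\ref{propProducts}(iii) therefore gives $\langle\OC_z(x),\alpha\rangle = \pm(\phi(\alpha)\otimes1)\int x$, and likewise $\langle\OC_w(y),\alpha\rangle = \pm(1\otimes\phi(\alpha))\int y$. Expanding in the dual bases $\alpha_t$ and $\alpha^t$, Proposition~\ref{propCardy} becomes
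\begin{equation}
\label{eqCardyBeta}
\str\big(\ell(x)r(y)\big) = \pm\big(\tint x\big)\big(\tint y\big)\,\beta.
\end{equation}
By Lemma~\ref{lemDivisor}(i), in $\rH^*(E(z,w))$ we have
\[
T = \ell(\theta_1)\cdots\ell(\theta_n)\,\big(\ell(\theta_n)-r(\theta_n)\big)\cdots\big(\ell(\theta_1)-r(\theta_1)\big).
\]
Multiply out using \eqref{eqBimodule}. We get one term $\pm\ell(x)r(y)$ for each subset of $\{1,\dots,n\}$, in which $y$ is a Floer product of the $\theta_j$ indexed by that subset. For a proper subset, $\int y=0$ by Lemma~\ref{lemDivisor}(ii). For the full set, $x$ and $y$ are both products of $\theta_1,\dots,\theta_n$, so both have integral $\pm1$. Thus \eqref{eqCardyBeta} gives $\str T=\pm\beta$.
\end{proof}

\subsection{Splitting quantum cohomology}

\begin{proof}[Proof of Theorem~\ref{thmA}(ii)]
Let $\phi^* : J^\vee\to\QH^*(X)$ be the adjoint of $\phi$, so that $\langle\phi^*\xi,\alpha\rangle=\xi(\phi(\alpha))$. Its image is $K^\perp$. Explicitly $\phi^*\xi=\sum_t\xi(\phi(\alpha_t))\,\alpha^t$, so
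\[
\phi(\phi^*\xi) = (\xi\otimes\id)\beta.
\]
By Proposition~\ref{propTrace}, $\phi\circ\phi^*$ is an isomorphism. Hence $\phi$ maps $K^\perp$ isomorphically onto $J$, and $\QH^*(X)=K\oplus K^\perp$.

The kernel $K$ is a graded ideal. So is $K^\perp$, because the quantum product is graded-commutative and satisfies $\langle\alpha\star\alpha',\alpha''\rangle=\langle\alpha,\alpha'\star\alpha''\rangle$. A direct sum of two ideals is a product of algebras, whose units are the two components of $1$.
\end{proof}

\begin{remark}
The argument also determines the pairing on $K^\perp$. Write
\[
f_j(z)-f_j(w)=\sum_i c_{ij}\,(z_i/w_i-1)
\]
in $S\otimes S$, and let $\nu_j'=\sum_ic_{ij}\iota_i$, where $\iota_i$ is contraction of $\theta_i$. Then $\nu_j'$ also satisfies \eqref{eqNu}. So $\nu_j-\nu_j'$ is a chain map of negative degree on the free resolution $(S\otimes S\otimes\Lambda,\delta)$ of $S$, and is nullhomotopic. Over $J\otimes J$ the products $\nu_n\cdots\nu_1$ and $\nu_n'\cdots\nu_1'$ are therefore homotopic, and they are equal because there are no maps of degree $-n-1$. Thus $\beta=\pm\det(c_{ij})$. This Bezoutian is the tensor dual to the residue pairing of $f_1,\dots,f_n$ for the volume form $\bigwedge_i dz_i/z_i$ \cite{SchejaStorch}. So, up to an overall sign, $\phi$ carries the Poincar\'e pairing on $K^\perp$ to the residue pairing, including at degenerate critical points.
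\end{remark}

\section{A worked example}
\label{secExample}

Let $L$ be the equator in $X=\mathbb{CP}^1$. Then $W=z+z^{-1}$ and $J=\kk[z]/(z^2-1)$. Proposition~\ref{propComplex} determines the differential completely:
\[
de=(z/w-1)\,\theta \qquad\text{and}\qquad d\theta=(w-z^{-1})\,e.
\]
Applying $z\,\partial/\partial z+w\,\partial/\partial w$ gives $N\theta=(w+z^{-1})\,e$, so $\Delta=z+w$ in $J\otimes J$.

On the other side, $\phi$ sends the point class $H$ to $z$, and the basis dual to $1,H$ is $H,1$. Hence $\beta=z+w$, in agreement with Proposition~\ref{propTrace}. This tensor is non-degenerate over every field. In characteristic $2$ the two critical points merge into a single degenerate one, and $\beta$ restricts to zero on the diagonal $z=w$. This illustrates why the two local systems must be allowed to vary independently.

\end{document}
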